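# Connectivity of graphs with small ribbon radius: a short proof by contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biedl, Bose and Murali showed that the vertex connectivity $\kappa$ and edge connectivity $\lambda$ of a graph drawn with ribbon radius $\mu$ can be computed in time $2^{O(\mu\kappa)}N$ and $2^{O(\mu\lambda)}N$, where $N$ counts vertices and crossings. We give a short proof. The vertices split into $k+1$ classes such that contracting the components of any one class leaves treewidth $O(\mu k)$, and a cut of size $k$ misses some class. The argument treats both connectivities at once and needs no information about the shape of minimum cuts. The algorithm also no longer needs a bound on $\mu$ as input.

## 1. Introduction

### Definitions

Let $G$ be a graph drawn in the plane, with exactly two edges passing through each crossing. Loops and parallel edges are allowed, and two edges may cross several times. The *planarization* $G^\times$ is the plane graph obtained by turning each crossing into a vertex. The input is the rotation system of $G^\times$. Put $N=|V(G^\times)|$ and $M=|E(G^\times)|$.

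We call the vertices of $G^\times$ *points*. The *ends* of a crossing are the at most four endpoints of its two edges. The only *end* of a vertex of $G$ is that vertex itself.

Connectedness can be tested in time $O(N+M)$, so we assume throughout that $G$ is connected and has at least two vertices. Obtain the plane graph $\Lambda$ from $G^\times$ by placing a new vertex in each face and joining it to every corner of that face. The new edges form the *radial graph* $R$. Let
$$d(x,y)=\tfrac12\operatorname{dist}_R(x,y).$$
Between points, this is the *face-distance* of [2].

A *ribbon* at a crossing $c$ is a path of $G$ that starts with one edge through $c$ and ends with the other. The *ribbon radius* $\mu(G)$ is the least integer $\mu\ge1$ such that every crossing $c$ has a ribbon all of whose points $x$ satisfy $d(c,x)\le\mu-1$. We use only the following consequence.

> **(R)** For every crossing $c$, all ends of $c$ lie in one component of the subgraph of $G$ induced by $\{v: d(c,v)\le\mu-1\}$.

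### Previous results

Eppstein [5] computed the connectivity of simple planar graphs in linear time. Biedl and Murali [3] extended this, for vertex connectivity, to 1-plane graphs without $\times$-crossings. Biedl, Bose and Murali [2, §6] then proved the bounds in the abstract, assuming that an upper bound $\mu$ on the ribbon radius is given. Their algorithm for computing $\mu(G)$ takes time $O(qN\log\mu(G))$ for a drawing with $q$ crossings.

For arbitrary graphs with $n$ vertices and $m$ edges, Korhonen [9] tests $k$-vertex- and $k$-edge-connectivity in time $k^{O(k^2)}n+O(m)$. This needs no drawing, but it rests on a much longer argument, and its exponent is not $O(\mu k)$ in general.

The only proof of the ribbon-radius bound that I know is the one in [2]. It has five stages:

1. A structure theorem associates a "co-separating triple" of small diameter with each minimal cut.
2. Three lemmas from [3] build augmented windows of breadth-first layers and transfer triples to and from them.
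3. A second family of auxiliary graphs handles edges that leave and re-enter a window.
4. A dynamic program searches for a triple.
5. A subdivision argument handles edge cuts.

### What is new

We prove the main theorem of [2] without its assumption that $\mu$ is given.

**Theorem 1.** *Given only $G^\times$, one can deterministically compute $\kappa=\kappa(G)$ in time $2^{O(\mu\kappa)}N+O(M)$ and $\lambda=\lambda(G)$ in time $2^{O(\mu\lambda)}N+O(M)$, where $\mu=\mu(G)$.*

The term $O(M)$ is the cost of reading the input, which [2] leaves implicit. It is $O(N)$ unless there are many parallel uncrossed edges.

For $Z\subseteq V(G)$, let $G/Z$ be obtained by contracting each component of $G[Z]$ to a vertex, keeping all edges outside $G[Z]$. The following theorem replaces stages 1, 2, 3 and 5.

**Theorem 2.** *Given $G^\times$, an integer $\mu\ge1$ satisfying (R), and $k\ge1$, one can find in time $O(\mu k^2M)$ a partition $V(G)=Z_0\cup\dots\cup Z_k$, with empty parts allowed, and a tree decomposition of each $G/Z_j$ with width $O(\mu k)$ and $O(M)$ nodes.*

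Such *contraction decompositions* originate with Klein [8]. Kawarabayashi and Thorup [6] used them to find small cuts in planar and bounded-genus graphs. The planar vertex version via radial layers is due to Marx, Misra, Neuen and Tale [10]; see also [4]. Lemma 4 below is essentially that result, and we include a proof. Kisfaludi-Bak and Marx [7] lifted planar contraction decompositions to geometric intersection graphs using Lipschitz embeddings.

Our new step is the lift through ribbons. Replacing each crossing by its four ends turns a tree decomposition of $G^\times$ into one of $G$. A connected piece of a layer of $G^\times$ may contain arbitrarily many crossings, so contracting it creates a vertex with many ends. But the ribbons connect all these ends within a band of $2\mu-1$ layers. Once that band is contracted in $G$, they become a single vertex.

Beyond elementary graph theory, we use only one classical fact, which [2] also uses.

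**Fact** (Baker [1]; see [5, Lemma 4]). *Given a simple planar $n$-vertex graph with a rooted spanning tree of depth at most $h\ge1$, one can find in time $O(hn)$ a tree decomposition with width at most $3h$ and $O(n)$ nodes.*

Sections 2–4 prove Theorems 1 and 2. The structure theorem of [2] is not needed, but the appendix gives a short proof of it too.

## 2. Contracting layers in the plane

The first lemma is a discrete form of Alexander's lemma from plane topology. Timár [11] uses the same kind of parity argument.

**Lemma 3.** *Suppose $\Lambda=\Lambda[U]\cup\Lambda[W]$. If two vertices $x\ne y$ are joined by a path in $\Lambda[U]$ and by a path in $\Lambda[W]$, then they are joined by a path in $\Lambda[U\cap W]$.*

*Proof.* Add edge sets modulo 2, and let $\alpha\subseteq\Lambda[U]$ and $\beta\subseteq\Lambda[W]$ be the paths. All degrees in $\alpha+\beta$ are even, so it is a sum of face boundaries of $\Lambda$.

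Each face of $\Lambda$ has length three, so its vertices are pairwise adjacent. They therefore all lie in $U$ or all lie in $W$. Hence $\alpha+\beta=\sigma+\tau$, where $\sigma\subseteq\Lambda[U]$ and $\tau\subseteq\Lambda[W]$ have all degrees even.

The edge set $\alpha+\sigma=\beta+\tau$ lies in $\Lambda[U\cap W]$. Its vertices of odd degree are exactly $x$ and $y$, so they belong to the same component. ∎

Fix a point $r$ and define the *level* of $x\in V(\Lambda)$ as $\ell(x)=d(r,x)$. One breadth-first search computes all levels. The vertices of integer level are exactly the points. We need two properties.

* Every vertex has a *descending path* to $r$, along which the level drops by $\frac12$ at each step.
* No edge of $\Lambda$ jumps over an integer level. Indeed, an edge of $R$ changes the level by $\frac12$. An edge of $G^\times$ joins two points on a common face, whose levels are integers differing by at most 1.

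Let $I$ be a residue class of integers modulo $p\ge1$. A *hub* is a component of $\Lambda[\ell=i]$ with $i\in I$. It consists of points, so it is a connected subgraph of $G^\times$. Let $Q$ be the simple planar graph obtained from $\Lambda$ by contracting every hub. It inherits the levels and the descending paths.

**Lemma 4.** *A tree decomposition of $Q$ with width at most $6p$ and $O(M)$ nodes can be found in time $O(pM)$.*

*Proof.* Let $i\in I$ with $i\ge0$, and let $C$ be a component of $\Lambda[\ell>i]$. All neighbours of $C$ have level $i$. Any two of them are joined in $\Lambda[\ell\ge i]$ through $C$, and in $\Lambda[\ell\le i]$ through $r$. By Lemma 3 they lie in a single hub.

Thus in $Q$ a single vertex of level $i$ separates the image of $C$ from all lower levels. So no block of $Q$ has vertices both above and below a level in $I$. The levels within a block therefore differ by at most $p$.

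Each block $B$ has a vertex $b$ that lies on every path from $B$ to $r$. The descending path from any $v\in B$ stays in $B$ until it reaches $b$. This takes $2(\ell(v)-\ell(b))\le2p$ steps. So a breadth-first tree of $B$ from $b$ has depth at most $2p$.

Compute the blocks in linear time, apply the Fact to each, and join the decompositions at the cut vertices. The blocks have total size $O(M)$. ∎

## 3. Lifting through ribbons: proof of Theorem 2

Put $p=(k+1)(2\mu-1)$. For $0\le j\le k$, let
$$I_j=j(2\mu-1)+p\mathbb Z,\qquad Z_j=\{v\in V(G): |\ell(v)-i|\le\mu-1\text{ for some }i\in I_j\}.$$
Every integer is within $\mu-1$ of exactly one multiple of $2\mu-1$, so the sets $Z_j$ partition $V(G)$.

Fix $j$ and write $Z=Z_j$. Take the graph $Q$ and the tree decomposition from Lemma 4 for $I=I_j$. For $q\in V(Q)$, let $\varphi(q)$ be the set of images in $G/Z$ of all ends of all points represented by $q$. If $q$ is a face vertex, this set is empty. **In every bag, replace each $q$ by $\varphi(q)$.**

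*The result is a tree decomposition of $G/Z$.* For $v\in V(G)$, the points having $v$ as an end are $v$ itself and the crossings on edges at $v$. They form a connected subgraph of $G^\times$, so their image in $Q$ is connected. The nodes whose old bags meet this image therefore form a nonempty subtree $T_v$.

For each edge $uv$ of $G$, the subtrees $T_u$ and $T_v$ intersect. Indeed, any crossing on $uv$ has both $u$ and $v$ as ends. If there is no such crossing, then the images of $u$ and $v$ in $Q$ are equal or adjacent.

A vertex of $G/Z$ represents a connected set $K\subseteq V(G)$. It occurs in the new bags exactly on $\bigcup_{v\in K}T_v$, which is thus a subtree. The subtrees of adjacent vertices of $G/Z$ intersect, as required.

*The width is $O(p)$.* If $q$ is not a hub, then $|\varphi(q)|\le4$. We claim that
$$|\varphi(q)|=1\quad\text{for every hub }q.\tag{$*$}$$

First, each point $x$ of the hub has all its ends in one component of $G[Z]$. If $x$ is a vertex of $G$, this just says that $x\in Z$. If $x$ is a crossing, it follows from (R), because $d(x,v)\le\mu-1$ implies $|\ell(v)-\ell(x)|\le\mu-1$ and hence $v\in Z$.

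Second, adjacent points of the hub give the same component. They lie on a common edge $e$ of $G$, and each has an endpoint of $e$ among its ends. These two endpoints belong to $Z$ and are equal or adjacent in $G$.

Since the hub is connected, $(*)$ follows. Every new bag therefore has at most $4(6p+1)$ vertices. The construction takes time $O(pM)$ for each $j$. ∎

## 4. The algorithm: proof of Theorem 1

A *cut* is a set of vertices (when computing $\kappa$) or of edges (when computing $\lambda$) whose deletion leaves at least two components. We include the standard dynamic program for completeness.

**Lemma 5.** *Let $H$ be a graph of size $O(M)$ with nonnegative vertex and edge weights. Given a tree decomposition with width $w$ and $O(M)$ nodes, one can compute the minimum weight of a cut of $H$ (or $\infty$ if there is none) in time $2^{O(w)}M$.*

*Proof.* We seek a cheapest colouring of $V(H)$ with colours $A,B,S$ that uses both $A$ and $B$.

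* For vertex cuts, a vertex coloured $S$ costs its weight and an $A$–$B$ edge costs $\infty$.
* For edge cuts, a vertex coloured $S$ costs $\infty$ and an $A$–$B$ edge costs its weight.

Everything else is free. Root the tree, and charge each vertex and edge to the highest node whose bag contains it.

Take a node $t$, a colouring $f$ of its bag, and a set $K$ of colours. Consider the extensions of $f$ to all bags in the subtree at $t$ that use exactly the colours in $K$. Let $D_t(f,K)$ be the least cost that such an extension charges to this subtree.

Initialize $D_t$ as if $t$ were a leaf. Then absorb its children $t'$ one at a time, computing a new table from the old one by
$$D_t(f,K)\leftarrow\min\bigl(D_t(f,K_1)+D_{t'}(f',K_2)\bigr).$$
The minimum ranges over $K_1\cup K_2=K$ and all $f'$ that agree with $f$ on the intersection of the two bags. This is correct because the subtree at $t'$ shares no other vertices with the rest of the decomposition. Each tree edge takes time $2^{O(w)}$. The answer is the least entry at the root with $A,B\in K$. ∎

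**Preprocessing.** In time $O(M)$, replace each class of parallel uncrossed edges by one of its members, weighted by the size of the class. Crossed edges get weight 1. This preserves the minimum weight of a cut. It also preserves (R): adjacency in $G$ is unchanged, and merging faces increases no distance between points.

Now $M=O(N)$. The uncrossed edges form a planar graph without parallel edges, and every other edge of $G^\times$ is incident with a crossing, which has degree four.

**Algorithm.** Suppose for the moment that $\mu$ is known. For $k=1,2,\dots$:

1. Compute $Z_0,\dots,Z_k$ and the decompositions of Theorem 2.
2. Weight each vertex of $G/Z_j$ by the number of vertices of $G$ it represents. Edges keep their weights.
3. Apply Lemma 5. If some $G/Z_j$ has a cut of weight at most $k$, output $k$ and stop.

For vertex connectivity, also stop and output $k$ when $k=|V(G)|-1$. This covers the case in which all vertices are pairwise adjacent.

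**Correctness.** Every cut of $G/Z_j$ expands to a cut of $G$ of the same weight.

Conversely, let $F$ be a cut of $G$ of weight at most $k$. It has at most $k$ elements, so one of the $k+1$ disjoint graphs $G[Z_j]$ contains none of them. Contracting edges of $G-F$ keeps it disconnected. Hence $F$ is a cut of $G/Z_j$ of the same weight.

The algorithm therefore stops exactly at $k=\kappa$, respectively $k=\lambda$.

**Running time.** Round $k$ takes time $O(\mu k^2N)+(k+1)2^{O(\mu k)}N$. Summing over the rounds gives the stated bounds.

**Unknown $\mu$.** Section 3 used (R) only to prove $(*)$, which can be checked directly. So in Step 1, run the construction with $1,2,3,\dots$ in place of $\mu$ until $(*)$ holds for every $j$. This happens at the latest at $\mu(G)$. The resulting widths are $O(\mu(G)k)$, and the extra time in round $k$ is $O(\mu(G)^2k^2N)$. ∎

## Appendix. The structure theorem

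Lemma 3 also yields the structure theorem of [2, §5]. Here we work with the original drawing, without preprocessing.

**Theorem 6** (Biedl, Bose and Murali). *Let $S$ be an inclusion-minimal vertex cut of $G$, let $\mu=\mu(G)$, and let $L$ be the subgraph of $\Lambda$ induced by $\{x:d(x,S)\le\mu\}$. There is a partition $(A,X,B)$ of $V(\Lambda)$, with each part meeting $V(G)$ and no edge of $\Lambda$ between $A$ and $B$, such that:*

1. *the points on any edge of $G$ all lie in $A\cup X$ or all lie in $B\cup X$;*
2. *$X\cap V(G)=S$, and $L$ contains $S$ and all its neighbours in $G$;*
3. *$d(x,S)<\mu$ for every $x\in X$;*
4. *each component of $\Lambda[\{x:d(x,S)\ge\mu\}]$ lies in $A$ or in $B$;*
5. *$L$ is connected and has diameter less than $|S|(4\mu+1)$.*

In [2], the graph $L$ is called $\Lambda(S,\mu)$. Its "boundary" consists of points with $d(x,S)=\mu$, so item 3 says that $X$ lies in $L$ and avoids the boundary. Each "hole", together with its boundary, spans a connected subgraph of $\Lambda$ on which $d(x,S)\ge\mu$. So item 4 implies that each hole lies in $A$ or in $B$.

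*Proof.* Let $C$ be a component of $G-S$, and put $G_1=G[C\cup S]$ and $G_2=G-C$. Then $G=G_1\cup G_2$ and $V(G_1)\cap V(G_2)=S$. Both graphs are connected, since by minimality every vertex of $S$ has a neighbour in every component of $G-S$.

Let $U_i$ consist of the points on the drawing of $G_i$ and all face vertices adjacent to them. Both graphs $\Lambda[U_i]$ are connected, and their union is $\Lambda$. Set
$$A=U_1\setminus U_2,\qquad X=U_1\cap U_2,\qquad B=U_2\setminus U_1.$$
The stated properties of the partition, item 1, and $X\cap V(G)=S$ hold by construction. By Lemma 3, $\Lambda[X]$ is connected.

To finish item 2, let $sv$ be an edge with $s\in S$, and let $c$ be the next point after $s$ on it. Then $d(s,c)\le1$. Either $c=v$, or $d(c,v)\le\mu-1$ by (R).

A crossing $c\in X$ has an end in $G_1$ and an end in $G_2$. The component given by (R) must therefore meet $S$, so $d(c,S)\le\mu-1$. For a face vertex $f\in X$, the boundary of its face is connected and meets both $U_1$ and $U_2$. It therefore contains a point of $X$, so $d(f,S)\le\mu-\frac12$. This proves item 3. Item 4 follows because there are no $A$–$B$ edges.

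Every vertex of $L$ is joined to some $s\in S$ by a path in $L$ with at most $2\mu$ edges; assign it to such an $s$. Since $S\subseteq X\subseteq V(L)$ and $\Lambda[X]$ is connected, $L$ is connected. Two vertices assigned to the same $s$ are at most $4\mu$ edges apart in $L$. A shortest path in $L$ therefore contains at most $4\mu+1$ vertices assigned to each $s$, which proves item 5. ∎
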